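\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmgroup}{Theorem~\ref{thm:group}}
\newtheorem*{thmhc}{Theorem~\ref{thm:hc}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CeP}{\mathsf{C_{=}P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\numP}{\mathsf{\#P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PH}{\mathsf{PH}}
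\newcommand{\MZ}{\mathsf{MatchingZero}(\theta,\Delta)}
\newcommand{\HZ}{\mathsf{HardCoreZero}(\lambda,\Delta)}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\size}{size}
\newcommand{\prob}[3]{\begin{description}
\item[\normalfont\itshape Name] #1
\item[\normalfont\itshape Instance] #2
\item[\normalfont\itshape Output] #3
\end{description}}

\title[Detecting zeros of the matching and independence polynomials]{The complexity of detecting zeros of the matching and independence polynomials on bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of deciding whether a fixed number $\theta$ is a root of the matching polynomial of a given graph. For $\theta=0$ this asks whether the graph has no perfect matching, and Edmonds' algorithm solves it. Godsil, and later Ku and Chen, extended the structure theory behind that algorithm to all $\theta$. This leaves the question of whether the algorithm extends as well.

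We show that it extends to no other root, unless the polynomial hierarchy collapses. If $\Delta\geq 3$ and $\theta\neq 0$ is a root for at least one graph of maximum degree at most $\Delta$, then the problem is $\CeP$-complete on planar bipartite graphs with the same degree bound. For all other $\theta$ it is solvable in polynomial time. We prove the same completeness result at every zero of the independence polynomial. At each of these zeros, we also obtain $\numP$-hardness of approximation on planar bipartite graphs.
\end{abstract}

\maketitle

\section{Introduction}

The matching polynomial is the partition function of the monomer-dimer model and a basic object of algebraic graph theory. For a graph $G$ on $n$ vertices it is given by
\[\mu(G,x)=\sum_{M}(-1)^{|M|}x^{n-2|M|},\]
where $M$ ranges over the matchings of $G$. Heilmann and Lieb~\cite{HL} proved that all of its roots are real. In this paper we fix a number $\theta$ and ask how hard it is to decide whether $\mu(G,\theta)=0$. We write $\mult(\theta,G)$ for the multiplicity of $\theta$ as a root of $\mu(G,x)$.

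The case $\theta=0$ is classical matching theory. The number $\mult(0,G)$ counts the vertices missed by a maximum matching. It is described by the Gallai--Edmonds decomposition, and it is computed in polynomial time by Edmonds' algorithm~\cite{Edmonds}. Godsil~\cite{GodsilAMT} discovered that much of this theory holds with $0$ replaced by any $\theta$, and Ku and Chen~\cite{KC} proved the Gallai--Edmonds theorem in this generality. There is also a Tutte--Berge formula for $\mult(\theta,G)$, see~\cite{KW}. Non-zero roots have since found a use in spectral theory, where the vanishing of matching polynomials characterises the eigenvalues of universal and maximal abelian covers~\cite{LMST,Spier}.

The algorithmic half of the theory has had no such extension. To our knowledge, the complexity of the question ``is $\mu(G,\theta)=0$?'' was not known for any non-zero root $\theta$, not even for $\theta=1$. The known hardness results for counting do not decide it. Evaluating the matching polynomial is $\numP$-hard on planar graphs~\cite{Jerrum}, but evaluation is also $\numP$-hard at $\theta=0$ on general graphs~\cite{Valiant}, and there the zeros are easy to detect. Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite{BGGSm} proved that, for rational $\theta^2\in(0,4(\Delta-1))$, it is $\numP$-hard to approximate $|\mu(G,\theta)|$ or to find its sign on graphs of maximum degree $\Delta$. Their reductions locate a zero by binary search, and a test for exact vanishing gives no direction in which to search.

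We determine the complexity for every $\theta$ and every degree bound. Apart from $\theta=0$, a single graph with $\mu(G,\theta)=0$ is enough to make the problem complete for the class $\CeP$, with no increase in the maximum degree.\footnote{A function is in $\GapP$ if it is the difference of two $\numP$ functions, and a language is in $\CeP$ if it is the zero set of a $\GapP$ function~\cite{FFK}. The value of a $\numP$ function can be guessed and then checked with a $\CeP$ oracle. Toda's theorem~\cite{Toda} therefore gives $\PH\subseteq\NP^{\CeP}$, so a $\CeP$-hard problem is not in the polynomial hierarchy $\PH$ unless $\PH$ collapses.} We prove the same for the independence polynomial, which is the partition function of the hard-core model.

The closest earlier results that we know are the following. Curticapean~\cite{Curticapean} showed that it is $\CeP$-complete to decide whether two graphs have equally many perfect matchings, and Chan and Pak~\cite{CP} studied many such coincidence problems. Roune and S\'aenz-de-Cabez\'on~\cite{RS} expressed the number of solutions of a formula as an independence polynomial at $-1$, on graphs of unbounded degree, and studied the vanishing of the Euler characteristic. De Boer, Buys, Guerini, Peters and Regts~\cite{dB} showed that every zero of the hard-core model is a limit of parameters at which approximation is $\numP$-hard for the same degree bound. Our reduction gives hardness at the zero itself.

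\subsection{Our results}\label{sec:results}
Let $\Gc_\Delta$ be the set of simple graphs of maximum degree at most $\Delta$, and let $\Pc_\Delta$ be the set of planar bipartite graphs in $\Gc_\Delta$. Put
\[\Rc_\Delta=\{\theta\in\mathbb{C}\mid \mu(G,\theta)=0\text{ for some }G\in\Gc_\Delta\}.\]
For example, $\Rc_3$ contains $1$, $\sqrt2$, $\sqrt3$ and $2$. In the following problem $\theta$ and $\Delta$ are fixed.

\prob{$\MZ$.}{A graph $G\in\Gc_\Delta$.}{Yes if $\mu(G,\theta)=0$, and no otherwise.}

Completeness always refers to polynomial-time many-one reductions. Our main theorem is the following dichotomy.

\newcommand{\statemain}{Let $\Delta\geq3$ be an integer and let $\theta\in\mathbb{C}$.
\begin{itemize}
\item[(a)] If $\theta\in\Rc_\Delta\setminus\{0\}$, then $\MZ$ is $\CeP$-complete, even for inputs in $\Pc_\Delta$.
\item[(b)] Otherwise, $\MZ$ is solvable in polynomial time.
\end{itemize}}
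\begin{theorem}\label{thm:main}
\statemain
\end{theorem}

The condition $\Delta\geq3$ is needed, since paths and cycles are easy. Salez~\cite{Salez} proved that every totally real algebraic integer is an eigenvalue of a tree, and hence a root of its matching polynomial. So, with no degree bound, the problem is $\CeP$-complete when $\theta$ is a non-zero totally real algebraic integer, and it is in $\mathsf{P}$ for all other $\theta$.

Following~\cite{GodsilAMT}, call a vertex $v$ \emph{$\theta$-essential} if $\mult(\theta,G-v)<\mult(\theta,G)$. Call $G$ \emph{$\theta$-critical} if $\mult(\theta,G)=1$ and all vertices are $\theta$-essential. The essential vertices determine the Gallai--Edmonds decomposition, and the critical graphs are its building blocks.

\begin{corollary}\label{cor:main}
Let $\Delta\geq3$ and $\theta\in\Rc_\Delta\setminus\{0\}$. The following hold for inputs $G\in\Pc_\Delta$.
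\begin{itemize}
\item[(a)] Computing $\mult(\theta,G)$, or the set of $\theta$-essential vertices, is $\CeP$-hard.
\item[(b)] Deciding whether $G$ is $\theta$-critical is not in $\PH$, unless $\PH$ collapses.
\item[(c)] Approximating $|\mu(G,\theta)|$ within a factor $1.01$ is $\numP$-hard, even under the promise that $\mu(G,\theta)\neq0$.
\end{itemize}
\end{corollary}

The $0$-critical graphs are the factor-critical graphs, which are certified by odd ear decompositions. By part (b), no efficiently checkable certificate exists at any other root unless $\PH$ collapses.

We turn to the hard-core model. Let $I(G,\lambda)=\sum_U\lambda^{|U|}$, where $U$ ranges over the independent sets of $G$. Let $\Zc_\Delta$ be the set of $\lambda\in\mathbb{C}$ with $I(G,\lambda)=0$ for some $G\in\Gc_\Delta$.

\prob{$\HZ$.}{A graph $G\in\Gc_\Delta$.}{Yes if $I(G,\lambda)=0$, and no otherwise.}

For $\lambda\notin\Zc_\Delta$ the answer is always no. In this model there is no exceptional zero.

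\newcommand{\statehc}{Let $\Delta\geq3$ be an integer and let $\lambda\in\Zc_\Delta$. Then $\HZ$ is $\CeP$-complete, even for inputs in $\Pc_\Delta$. Moreover, approximating $|I(G,\lambda)|$ within a factor $1.01$ is $\numP$-hard for $G\in\Pc_\Delta$ with $I(G,\lambda)\neq0$.}
\begin{theorem}\label{thm:hc}
\statehc
\end{theorem}

\begin{remark}
The proofs need no description of $\Rc_\Delta$ or $\Zc_\Delta$. Each reduction uses a finite list of gadgets, which is derived from one vanishing graph and does not depend on the input.
\end{remark}

\section{Proof outline}\label{sec:outline}

Until Section~\ref{sec:hc}, we fix $\Delta\geq3$ and $\theta\in\Rc_\Delta\setminus\{0\}$, and we write $\mu(G)$ for $\mu(G,\theta)$. Matching polynomials are monic and real-rooted with integer coefficients. Hence $\theta$ is an algebraic integer and the field $K=\Q(\theta)$ is totally real. Our algorithms represent elements of $K$ by their coordinates in a fixed basis over $\Q$.

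\subsection{Rooted gadgets and their ratios}\label{sec:gadgets}
A \emph{weighted graph} $H$ is a loopless multigraph with a weight $x_v$ on each vertex and a weight $w_e$ on each edge. Its partition function is
\[Z(H)=\sum_M\ \prod_{e\in M}w_e\prod_{v\text{ not covered by }M}x_v,\]
where $M$ ranges over the matchings of $H$; the graph with no vertices has $Z=1$. We call $H$ \emph{standard} if all edge weights are $-1$. We regard an unweighted graph $G$ as the standard graph with all vertex weights $\theta$, so that $Z(G)=\mu(G)$. For a vertex $v$ of a standard graph,
\begin{equation}\label{eq:rec}
Z(H)=x_vZ(H-v)-\sum_{e=vu}Z(H-v-u),
\end{equation}
with one term for each edge at $v$.

\begin{definition}
A weighted graph $L$ with root $r$ has \emph{ratio} $\alpha$ if $Z(L-r)\neq0$ and $\alpha=Z(L)/Z(L-r)$.
\end{definition}

We will use three local rules.

\begin{lemma}\label{lem:rules}
Let $H$ be a standard graph, and let $L$ be a standard graph with root $r$ and ratio $\alpha$.
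\begin{enumerate}[(i)]
\item\label{it:glue} Identify $r$ with a vertex $v$ of $H$, and give the identified vertex the weight $x_r+y$. The resulting graph has partition function $Z(L-r)Z(H')$, where $H'$ is $H$ with the weight of $v$ changed to $\alpha+y$.
\item\label{it:pendant} If $\alpha\neq0$, then joining a new root of weight $y$ to $r$ gives the ratio $y-1/\alpha$.
\item\label{it:split} Let $z$ be a vertex of $H$ of weight $0$ and degree $2$, whose neighbours $u,u'$ are distinct and non-adjacent. Contracting $u,z,u'$ to one vertex of weight $x_u+x_{u'}$ multiplies $Z(H)$ by $-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{it:glue}), apply \eqref{eq:rec} at the identified vertex. This gives
\[\big(Z(L)+yZ(L-r)\big)Z(H-v)-Z(L-r)\sum_{e=vu\in E(H)}Z(H-v-u)=Z(L-r)Z(H').\]
For (\ref{it:pendant}), the new graph has partition function $yZ(L)-Z(L-r)$, and deleting its root leaves $L$. For (\ref{it:split}), we have $Z(H)=-Z(H-z-u)-Z(H-z-u')$. Expand these two terms by \eqref{eq:rec} at $u'$ and at $u$, respectively. The result is minus the expansion of the contracted graph at its new vertex.
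\end{proof}

By rule (\ref{it:glue}) with $y=0$, an unweighted tree of ratio $\alpha$ simulates a vertex of weight $\alpha$. By rule (\ref{it:split}), a long path can simulate one vertex of large degree, and the weights along the path add up. This suggests the following definition.

\begin{definition}
Let $A\subseteq K$ be the set of ratios of unweighted rooted trees in $\Gc_\Delta$ whose root has degree at most $1$. Let $X$ be the set of non-empty finite sums of elements of $A$.
\end{definition}

When $\Delta=3$, a vertex of degree $3$ has no room for a gadget, so each such vertex on the path adds an unwanted $\theta$. The next theorem allows us to cancel these terms exactly.

\newcommand{\stategroup}{The set $X$ is a group under addition, and it contains $\theta$ and $1/\theta$.}
\begin{theorem}\label{thm:group}
\stategroup
\end{theorem}

\subsection{Exact cancellation via a convex cone}
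Inapproximability proofs such as~\cite{BGGSi,BGGSm} show that the ratios are dense, and then approximate the weights that they need. A test for vanishing tolerates no error, so density is not enough for us. For trees of unbounded degree, Salez~\cite{Salez} showed that suitably normalised sums of ratios form the field $\Q(\theta^2)$. We have to keep the degree bound of the one vanishing graph that we are given.

Like Salez, we work in all real embeddings of $K$ at once. The vanishing graph provides a M\"obius map $y\mapsto-\kappa^2/(y-s)$ that sends $X\setminus\{s\}$ into $X$. It follows that the closed cone spanned by $X$ is invariant under $y\mapsto-\kappa^2/y$. By approaching the poles of this map, we show that the cone is a linear subspace. This is still a statement about limits, but $X$ consists of rational points, and so it yields an exact linear relation.

\subsection{Our approach to obtain signs}
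Reductions to matchings usually rely on edge weights of both signs. We cannot simulate these locally. Indeed, in a standard graph with real vertex weights the quantity $Z(H-u)Z(H-v)-Z(H)Z(H-u-v)$ is non-negative~\cite{HL}, while for a single edge of weight $+1$ it equals $-1$. For perfect matchings, Curticapean~\cite{Curticapean} removes the signs by a global construction. That route cannot give hard planar instances, since perfect matchings of planar graphs can be counted in polynomial time.

The other usual way to remove signs is polynomial interpolation. It combines many evaluations, whereas we have a single test for zero. We therefore carry out the interpolation \emph{inside the graph}. Ratios can be added, negated and inverted by simple operations on gadgets. As in Hua's identity~\cite{Hua}, a product can be written in terms of these operations. So any arithmetic formula of logarithmic depth can be applied to positive ratios at polynomial cost, and the interpolation formula is a signed sum of such formulas.

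\subsection{The reduction}
We write a signed count of the solutions of a Boolean formula as the partition function of a planar graph with signed edge weights. Next, we realise this number as the ratio of a planar standard graph with integer vertex weights. Finally, Theorem~\ref{thm:group} lets us remove the weights and lower the degrees.

\subsection{Outline}
Section~\ref{sec:exact} proves Theorem~\ref{thm:group} and uses it to remove integer weights. Section~\ref{sec:arith} develops the arithmetic of ratios. Section~\ref{sec:reduction} contains the reduction and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:hc} treats the hard-core model.

\section{Exact implementation of vertex weights}\label{sec:exact}

In Section~\ref{sec:mobius} we extract a M\"obius map from the vanishing graph. In Section~\ref{sec:cone} we deduce Theorem~\ref{thm:group}, and in Section~\ref{sec:remove} we put it in the form that the reduction needs.

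\subsection{Obtaining a M\"obius map from a zero}\label{sec:mobius}
We use two known facts; both can also be found in~\cite{GodsilAMT}.

\begin{lemma}[\cite{Godsil81,HL}]\label{lem:known}
Let $G\in\Gc_\Delta$ be connected.
\begin{enumerate}[(i)]
\item\label{it:pathtree} There is a tree $T\in\Gc_\Delta$ such that $\mu(G,x)$ divides $\mu(T,x)$.
\item\label{it:HL} For distinct vertices $r,u$ of $G$,
\[\mu(G-r,x)\mu(G-u,x)-\mu(G,x)\mu(G-r-u,x)=\sum_P\mu(G-V(P),x)^2,\]
where $P$ ranges over the paths from $r$ to $u$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:mobius}
We have $0\in A$. Moreover, there are $s,\kappa\in K$ with $\kappa\neq0$ such that
\[-\frac{\kappa^2}{y-s}\in A\qquad\text{for all }y\in X\setminus\{s\}.\]
\end{lemma}
\begin{proof}
The matching polynomial is multiplicative over components. So, by Lemma~\ref{lem:known}(\ref{it:pathtree}), some tree $T\in\Gc_\Delta$ has $\mu(T)=0$. Choose $T$ with as few vertices as possible. Then $\mu$ is non-zero on every proper induced subgraph of $T$. Since $\theta\neq0$, the tree $T$ has two distinct leaves $r$ and $u$. Rooted at $r$ it has ratio $0$, so $0\in A$.

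Let $y=a_1+\dots+a_m$ with $a_i\in A$. Consider the standard path with weights $a_1,0,a_2,0,\dots,0,a_m$, rooted at its first vertex. Its partition function is $(-1)^{m-1}y$ by Lemma~\ref{lem:rules}(\ref{it:split}). After deleting the root, each separating vertex of weight $0$ must be matched to its successor, so the partition function becomes $(-1)^{m-1}$. The path thus has ratio $y$. All its weights lie in $A$, and we simulate them by gluing on trees as in Lemma~\ref{lem:rules}(\ref{it:glue}). We obtain an unweighted tree $L\in\Gc_\Delta$ of ratio $y$, whose root $\rho$ has degree at most $2$.

Let $T_y$ be the tree obtained from $T$ and $L$ by adding the edge $u\rho$. Then $T_y\in\Gc_\Delta$, and $r$ is still a leaf. Splitting the matchings according to whether they use $u\rho$ gives
\begin{align*}
\mu(T_y)&=\mu(L-\rho)\big(y\,\mu(T)-\mu(T-u)\big)=-\mu(L-\rho)\mu(T-u),\\
\mu(T_y-r)&=\mu(L-\rho)\big(y\,\mu(T-r)-\mu(T-r-u)\big).
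\end{align*}
Let $P$ be the path from $r$ to $u$ in $T$, and set
\[s=\frac{\mu(T-r-u)}{\mu(T-r)},\qquad\kappa=\frac{\mu(T-V(P))}{\mu(T-r)}\neq0.\]
By Lemma~\ref{lem:known}(\ref{it:HL}), $\mu(T-u)/\mu(T-r)=\kappa^2$. Hence, for $y\neq s$, the tree $T_y$ rooted at $r$ has ratio $-\kappa^2/(y-s)$.
\end{proof}

\subsection{Invariant cones: proof of Theorem~\ref{thm:group}}\label{sec:cone}
Call a vector in $\R^d$ \emph{invertible} if none of its coordinates is zero. Division of vectors is coordinatewise.

\begin{lemma}\label{lem:cone}
Let $C\subseteq\R^d$ be a closed convex cone, and let $c\in\R^d$ have positive coordinates. Suppose that $-c/y\in C$ for every invertible $y\in C$. Then $-x\in C$ for every invertible $x\in C$.
\end{lemma}
\begin{proof}
Put $t_i=c_i/x_i^2>0$. For $t>0$ the vector $y(t)=tx-c/x$ lies in $C$, and its $i$-th coordinate is $(t-t_i)x_i$. Fix $\tau\in\{t_1,\dots,t_d\}$. For $t$ slightly larger than $\tau$, the vector $y(t)$ is invertible. So $C$ contains
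\[\frac{t-\tau}{\tau}\cdot\frac{-c}{y(t)},\qquad\text{whose $i$-th coordinate is}\qquad-\frac{t_i}{\tau}\cdot\frac{t-\tau}{t-t_i}\cdot x_i.\]
As $t$ decreases to $\tau$, this coordinate tends to $-x_i$ if $t_i=\tau$, and to $0$ otherwise. The limit vector lies in $C$. The sum of these limits over the distinct values of $\tau$ is $-x$.
\end{proof}

\begin{thmgroup}
\stategroup
\end{thmgroup}
\begin{proof}
Let $d=[K:\Q]$, and let $\iota:K\to\R^d$ list the $d$ embeddings of $K$ into $\R$. The map $\iota$ sends non-zero elements to invertible vectors, and it sends a basis of $K$ over $\Q$ to a basis of $\R^d$. Let $C_0$ be the set of finite combinations of $\iota(X)$ with non-negative real coefficients, and let $C$ be its closure. Since $X$ is closed under addition, the vectors $\iota(y)/N$ with $y\in X$ and $N$ a positive integer are dense in $C$.

Take $s$ and $\kappa$ from Lemma~\ref{lem:mobius}. The vector $c=\iota(\kappa^2)$ has positive coordinates. For $y\in X\setminus\{0\}$ and all large integers $n$, the lemma applied to $ny$ shows that $-n\kappa^2/(ny-s)\in X$. Letting $n\to\infty$ gives $-c/\iota(y)\in C$. By scaling and continuity, $-c/z\in C$ for every invertible $z\in C$. Lemma~\ref{lem:cone} now gives $-\iota(X)\subseteq C$, so $C$ is a linear subspace. A convex set has the same relative interior as its closure, and therefore $C_0=C$.

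Let $x\in X$. We have shown that $-\iota(x)=\sum_jr_j\iota(x_j)$ for finitely many $x_j\in X$ and reals $r_j\geq0$. In a basis coming from $K$, this is a system of linear equations for the $r_j$ with rational coefficients. It has a non-negative real solution, so it has a non-negative rational one. Clearing denominators gives $-Nx\in X$ for some integer $N\geq1$. Hence $-x=-Nx+(N-1)x\in X$, and $X$ is a group.

A single vertex has ratio $\theta$, and a single edge has ratio $\theta-1/\theta$. So $\theta$ and $1/\theta$ lie in $X$.
\end{proof}

\subsection{Removing integer weights}\label{sec:remove}
For a standard graph $H$ with integer vertex weights, let
\[\size(H)=|V(H)|+|E(H)|+\sum_v|x_v|.\]

\begin{lemma}\label{lem:remove}
There is an algorithm that takes a planar standard graph $H$ with integer vertex weights, runs in time polynomial in $\size(H)$, and returns $G\in\Pc_\Delta$ and $\gamma\in K\setminus\{0\}$ with $\mu(G)=\gamma Z(H)$.
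\end{lemma}
\begin{proof}
By Theorem~\ref{thm:group} and Lemma~\ref{lem:mobius}, we can fix a finite set $A_0\subseteq A$ that contains $0$ and $\theta$, such that each of $\pm\theta$ and $\pm1/\theta$ is a sum of elements of $A_0$. We fix a tree for each element of $A_0$. We then change $H$ in four steps. Each step preserves planarity and multiplies $Z$ by a known non-zero element of $K$.

\emph{Step 1: making the graph bipartite.} Replace each edge $uv$ by a path with three internal vertices of weight $1$. If neither $u$ nor $v$ is matched into the path, the path contributes $1-2=-1$. If exactly one of them is, it contributes $-(1-1)=0$. If both are, it contributes $1$. The original edge contributes $1$, $0$ and $-1$ in these cases, so each replacement multiplies $Z$ by $-1$. The graph is now simple and bipartite, with sides $V_1$ and $V_2$, say.

\emph{Step 2: rescaling.} Multiply the weights on $V_1$ by $\theta$ and those on $V_2$ by $1/\theta$. A matching covers equally many vertices on the two sides, so $Z$ is multiplied by $\theta^{|V_1|-|V_2|}$.

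\emph{Step 3: lowering the degrees.} Let $v$ have degree $k$ and weight $j\theta^{\pm1}$, where $j\in\mathbb{Z}$. Write this weight as a sum of $k$ copies of $\theta$, followed by at least one and at most $O(k+|j|+1)$ elements of $A_0$. Replace $v$ by a path that carries these summands as weights, with a vertex of weight $0$ between any two consecutive ones. Attach the $k$ edges of $v$ to the $k$ copies of $\theta$, in the cyclic order of a planar embedding. By Lemma~\ref{lem:rules}(\ref{it:split}), this changes $Z$ by a known sign. The graph stays bipartite, because the summands are at even distance from each other. All degrees are now at most $3$, all weights lie in $A_0$, and every vertex of degree $3$ has weight $\theta$.

\emph{Step 4: gluing on trees.} At each vertex of degree at most $2$, glue on the fixed tree whose ratio is the weight of that vertex, and give the identified vertex the weight $\theta$. By Lemma~\ref{lem:rules}(\ref{it:glue}), each gluing multiplies $Z$ by one of finitely many non-zero constants. The roots have degree at most $1$, so the result is an unweighted graph $G\in\Pc_\Delta$.
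\end{proof}

\section{Arithmetic with ratios}\label{sec:arith}

In this section a \emph{gadget} is a rooted planar standard graph with integer vertex weights whose ratio is defined. The degrees are unrestricted, and $\theta$ plays no role. We first give the field operations, and then use them to interpolate.

\begin{lemma}\label{lem:ops}
Given gadgets of sizes $m_1,m_2\leq m$ with ratios $\alpha,\beta$, we can construct in polynomial time gadgets with the following ratios:
\begin{enumerate}[(i)]
\item $\alpha+\beta$, of size at most $m_1+m_2$;
\item $-\alpha$, of size $m_1$;
\item $1/\alpha$, of size $m_1+2$, provided that $\alpha\neq0$;
\item $\alpha\beta$, of size at most $64m$, provided that $\alpha,\beta>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), identify the two roots and add their weights; the ratio is $\alpha+\beta$ by Lemma~\ref{lem:rules}(\ref{it:glue}). For (ii), negate all vertex weights. This multiplies the partition function of any $n$-vertex graph by $(-1)^n$, and so it negates the ratio. For (iii), use Lemma~\ref{lem:rules}(\ref{it:pendant}) with $y=0$ and then negate. All three operations preserve planarity.

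For (iv), let $\varphi(z)=z^2+z$. We have
\[\varphi(z)=\Big(\frac1z-\frac1{z+1}\Big)^{-1},\qquad 2\alpha\beta=\varphi(\alpha+\beta)-\varphi(\alpha)-\varphi(\beta),\qquad\alpha\beta=\Big(\frac1{2\alpha\beta}+\frac1{2\alpha\beta}\Big)^{-1}.\]
For $z,\alpha,\beta>0$, only positive numbers are inverted here. We add $1$ to a ratio by adding $1$ to the weight of the root. A gadget of size $\ell$ for $z$ thus gives one of size at most $2\ell+7$ for $\varphi(z)$. We obtain size at most $8m+21$ for $2\alpha\beta$, and at most $16m+48\leq64m$ for $\alpha\beta$.
\end{proof}

To write a partition function as a telescoping product of ratios, we need the ratios to be defined. As in~\cite{BGPR}, we ensure this by moving the weights into a zero-free region.

\begin{lemma}\label{lem:interp}
There is a polynomial-time algorithm for the following task. The input is a planar weighted graph $H$ of maximum degree at most $3$, with vertex weights in $\{0,1\}$ and edge weights in $\{1,-1,-2\}$. The output is a gadget with ratio $Z(H)$.
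\end{lemma}
\begin{proof}
Let $v_1,\dots,v_n$ be the vertices of $H$. Let $p(t)$ be the partition function of $H$ with vertex weights $x_v+8t$ and edge weights $w_e-t$. This is a polynomial of degree at most $n$, so its finite differences of order $n+1$ vanish. Hence
\begin{equation}\label{eq:interp}
Z(H)=p(0)=\sum_{j=1}^{n+1}(-1)^{j+1}\binom{n+1}{j}p(2j).
\end{equation}

Let $t$ be an integer with $2\leq t\leq2n+2$. Form the standard graph $H_t$ with vertex weights $x_v+8t$ by replacing each edge $e$ with $t-w_e\geq1$ parallel edges. It is planar, it has size $O(n^2)$, and $Z(H_t)=p(t)$. Its degrees are at most $3(t+2)\leq8t-1$, so each vertex weight exceeds the degree by at least $1$. By \eqref{eq:rec} and induction on the number of vertices, every induced subgraph $L$ of $H_t$ satisfies
\[Z(L)\geq Z(L-v)>0\qquad\text{for all }v\in V(L).\]
So the subgraph of $H_t$ induced by $v_1,\dots,v_i$ and rooted at $v_i$ is a gadget with a positive ratio. The product of these $n$ ratios is $p(t)$.

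Next, $\binom{n+1}{j}$ is the product of the $2j$ numbers $n+2-i$ and $1/i$, for $1\leq i\leq j$. A single vertex of weight $a$ has ratio $a$, so these numbers have gadgets of size $O(n)$.

Thus $\binom{n+1}{j}p(2j)$ is a product of at most $3n+2$ positive ratios of gadgets of size $O(n^2)$. Multiply them along a balanced binary tree, using Lemma~\ref{lem:ops}(iv). The resulting gadget has size $64^{\lceil\log_2(3n+2)\rceil}\cdot O(n^2)=O(n^8)$. Parts (i) and (ii) of Lemma~\ref{lem:ops} then give a gadget of size $O(n^9)$ for the right-hand side of \eqref{eq:interp}.
\end{proof}

\section{Reduction}\label{sec:reduction}

Section~\ref{sec:prelims} sets up the planar problem from which we reduce, for both models. Section~\ref{sec:redstep} reduces it to the matching polynomial, and Section~\ref{sec:proofmain} completes the proofs.

\subsection{Preliminaries}\label{sec:prelims}
For a CNF formula $F$ in variables $\sigma_1,\dots,\sigma_n\in\{0,1\}$, let
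\[\gap(F)=\sum_{\sigma\text{ satisfies }F}(-1)^{\sigma_1}.\]
Every $\GapP$ function $g$ is the number of accepting paths minus the number of rejecting paths of a non-deterministic polynomial-time machine~\cite{FFK}. Apply the parsimonious Cook--Levin reduction to the set of all paths, with $\sigma_1=1$ recording rejection. For each input $z$, this gives in polynomial time a formula $F_z$ with
\begin{equation}\label{eq:gap}
\gap(F_z)=g(z).
\end{equation}
In particular, deciding whether $\gap(F)=0$ is $\CeP$-hard.

We use the following matrices, with rows and columns indexed by $\{0,1\}$:
\[J=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad W=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad D(a)=\begin{pmatrix}1&0\\0&a\end{pmatrix}.\]
Direct multiplication shows that
\begin{equation}\label{eq:W}
D(-1)\,J\,D(-2)\,J\,D(-1)=-W.
\end{equation}
A \emph{network} $N$ is a loopless multigraph with a sign $a_v\in\{1,-1\}$ on each vertex and a matrix $B_e\in\{J,W\}$ on each edge. Its value is
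\[\val(N)=\sum_{\sigma:V(N)\to\{0,1\}}\ \prod_va_v^{\sigma_v}\prod_{e=uv}B_e(\sigma_u,\sigma_v).\]
The next lemma uses the well-known crossover made of three exclusive-or gates.

\begin{lemma}\label{lem:network}
Given a CNF formula $F$, we can compute in polynomial time a planar network $N$ and an integer $k$ with $\val(N)=2^k\gap(F)$.
\end{lemma}
\begin{proof}
Vertices have sign $1$ unless we say otherwise. A \emph{parity check} on $u_1,\dots,u_j$ is a new vertex of sign $(-1)^b$, joined to each $u_i$ by a $W$-edge. Summing over its spin gives $2$ if $\sigma_{u_1}+\dots+\sigma_{u_j}\equiv b\pmod2$, and $0$ otherwise. We call the check even or odd according to $b$.

Take a vertex for each literal, and put an odd check on each variable and its negation. Give the vertex of the literal $\sigma_1$ the sign $-1$. For each clause, add a vertex of sign $-1$ and join it to the literals $\ell$ of the clause by $J$-edges. Summing over its spin gives $1-\prod_\ell(1-\sigma_\ell)$, which is the indicator that the clause holds. This network has value $2^n\gap(F)$.

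Draw the network in the plane with polynomially many crossings, each between two edges. Call an even check on two vertices a \emph{link}. An edge $uv$ may be replaced by a link from $u$ to a new vertex $u'$, followed by an edge $u'v$ with the original matrix; this doubles the value. By repeating this, we arrange that every crossing is between two links with four distinct ends, and that each link has at most one crossing.

Suppose that the links $pp'$ and $qq'$ cross. Delete their check vertices, and put a new vertex $z$ at the crossing. Add even checks on $\{p,q,z\}$, $\{q,p',z\}$ and $\{p,q',z\}$. They can be drawn without crossings in three of the four quadrants around $z$. They hold exactly when $\sigma_z\equiv\sigma_p+\sigma_q$, $\sigma_{p'}=\sigma_p$ and $\sigma_{q'}=\sigma_q$. So this replacement removes the crossing and doubles the value.
\end{proof}

\subsection{The reduction}\label{sec:redstep}
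We first express a planar network by matchings with signed edge weights. The construction is a holographic change of basis in the sense of Valiant~\cite{ValiantH}.

\begin{lemma}\label{lem:signed}
Given a planar network $N$, we can compute in polynomial time a weighted graph $H$ as in Lemma~\ref{lem:interp} and a sign $\varepsilon$ with $Z(H)=\varepsilon\,16^{|E(N)|}\val(N)$.
\end{lemma}
\begin{proof}
We assemble $H$ from pieces with dangling edges. The \emph{signature} of a piece assigns to each set of dangling edges the total weight of the matchings of the piece that use exactly these dangling edges. We say that an edge is in state $1$ if it is used, and in state $0$ otherwise. Joining two dangling edges makes one edge, whose weight is the product of their weights. The signature of an assembly is then the product of the signatures of its pieces, summed over the states of the joined edges. Edges have weight $1$ unless we say otherwise.

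A vertex of weight $1$ with one dangling edge has signature $(1,1)$; call it a \emph{cap}. With two dangling edges it has signature $J$. Two vertices of weight $1$, joined by an edge of weight $-2$ and each with a dangling edge of weight $-1$, have signature $-W$ by \eqref{eq:W}.

Consider a triangle with vertices of weight $0$ and a dangling edge at each vertex. Its signature at $\tau\in\{0,1\}^3$ is $1$ if $\tau_1+\tau_2+\tau_3$ is odd, and $0$ otherwise. Attach a copy of $-W$ to each dangling edge, and call the result $Q$. Its signature is
\[-\sum_{\tau_1+\tau_2+\tau_3\text{ odd}}(-1)^{\sigma\cdot\tau}=\begin{cases}-4&\text{if }\sigma=(0,0,0),\\4&\text{if }\sigma=(1,1,1),\\0&\text{otherwise.}\end{cases}\]

For a vertex $v$ of $N$ of degree $k$, join a cap, $k$ copies of $Q$ and another cap in a row. Multiply the weight of the first joining edge by $(-1)^ka_v$. Draw the $k$ remaining dangling edges on one side of the row. In every non-zero term, these edges and the edges joining the pieces of the row have a common state $\sigma_v$, and the term equals $(-4)^ka_v^{\sigma_v}$.

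Finally, follow a planar embedding of $N$, and join the rows through a piece $J$ for each $J$-edge and a piece $-W$ for each $W$-edge. The resulting graph $H$ has the required degrees and weights. The degrees in $N$ sum to $2|E(N)|$, so $Z(H)$ is as stated, with one factor $-1$ in $\varepsilon$ for each $W$-edge.
\end{proof}

\begin{lemma}\label{lem:maincomp}
Given a CNF formula $F$, we can compute in polynomial time graphs $G,G'\in\Pc_\Delta$ and $\gamma\in K\setminus\{0\}$ such that
\[\mu(G')\neq0\qquad\text{and}\qquad\gap(F)=\gamma\,\frac{\mu(G)}{\mu(G')}.\]
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:network}, \ref{lem:signed} and~\ref{lem:interp} give a gadget $L$ of polynomial size, with root $r$, whose ratio is a known non-zero integer multiple of $\gap(F)$. In particular, $Z(L-r)\neq0$. Apply Lemma~\ref{lem:remove} to $L$ to obtain $G$, and to $L-r$ to obtain $G'$.
\end{proof}

The results on approximation follow from a version of the bisection method of Goldberg and Jerrum~\cite{GJ}.

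\begin{lemma}\label{lem:search}
It is $\numP$-hard to approximate $|\gap(F)|$ within a factor $1.1$, even under the promise that $\gap(F)\neq0$.
\end{lemma}
\begin{proof}
Let $m$ be the number of solutions of a given formula. We maintain an integer $\ell\leq m$, starting from $\ell=0$. The positive odd number $f=2(m-\ell)+1$ is a $\GapP$ function of the formula and $\ell$. By \eqref{eq:gap}, one query gives a number $\hat f$ with $f/1.1\leq\hat f\leq1.1f$. If $\hat f<2$, then $f=1$ and $m=\ell$. Otherwise $f\geq3$, and so $\hat f/4\leq(f-1)/2=m-\ell$. We may then add $\lceil\hat f/4\rceil$ to $\ell$, which reduces $f$ to at most $0.55f$. We thus find $m$ after polynomially many queries.
\end{proof}

\subsection{Proof of our main theorem}\label{sec:proofmain}

\begin{thmmain}
\statemain
\end{thmmain}
\begin{proof}
We begin with (b). If $\theta\notin\Rc_\Delta$, the answer is always no. If $\theta=0$, the answer is yes exactly when $G$ has no perfect matching, and this is decided by Edmonds' algorithm~\cite{Edmonds}.

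For (a), the graph $G$ of Lemma~\ref{lem:maincomp} has $\mu(G)=0$ if and only if $\gap(F)=0$. This proves $\CeP$-hardness. For membership, let $d$ be the degree of the algebraic integer $\theta$. Write $\theta^j=\sum_{i<d}c_{j,i}\theta^i$, where the $c_{j,i}$ are integers computable in time polynomial in $j$. For any $n$-vertex graph $G$,
\[\mu(G)=\sum_{i<d}g_i(G)\theta^i,\qquad\text{where}\quad g_i(G)=\sum_M(-1)^{|M|}c_{n-2|M|,i}.\]
The class $\GapP$ is closed under exponential sums and polynomial products~\cite{FFK}. So $\sum_ig_i(G)^2$ is a $\GapP$ function, and it vanishes exactly when $\mu(G)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The derivative of $\mu(G,x)$ is $\sum_v\mu(G-v,x)$. Hence $\theta$ is a root if and only if $G$ has a $\theta$-essential vertex, and (a) follows from Theorem~\ref{thm:main}.

For (b) we use the Tutte--Berge formula for general roots~\cite{KC,KW}. It states that $\mult(\theta,G)$ is the maximum, over $S\subseteq V(G)$, of the number of $\theta$-critical components of $G-S$ minus $|S|$. The class $\Pc_\Delta$ is closed under taking subgraphs. So, by guessing $S$, we can solve $\MZ$ on $\Pc_\Delta$ in $\NP$ with an oracle for $\theta$-criticality on $\Pc_\Delta$. If the latter problem were in $\PH$, then so would be a $\CeP$-complete problem, and $\PH$ would collapse.

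For (c), let $\gap(F)\neq0$, and take $G$, $G'$ and $\gamma$ from Lemma~\ref{lem:maincomp}. Then $\mu(G)$ and $\mu(G')$ are non-zero. The number $\gamma$ is a non-zero element of a fixed number field and has polynomial size, so we can approximate $|\gamma|$ within a factor $1.01$ in polynomial time. Two queries then give $|\gap(F)|$ within a factor $1.01^3<1.1$, and Lemma~\ref{lem:search} applies.
\end{proof}

\section{Zeros of the hard-core model}\label{sec:hc}

Fix $\Delta\geq3$ and $\lambda\in\Zc_\Delta$. Independence polynomials have constant term $1$, so $\lambda\neq0$ and $1/\lambda$ is an algebraic integer. In this model, weights multiply along a path, and signs can be simulated locally. We therefore need a multiplicative version of Theorem~\ref{thm:group}, but nothing from Section~\ref{sec:arith}.

For a graph $H$ with vertex activities $a_v$, let $I(H)=\sum_U\prod_{v\in U}a_v$, where $U$ ranges over the independent sets. In an unweighted graph all activities are $\lambda$. A graph $L$ with root $r$ has \emph{occupation ratio} $R$ if $I(L-r)\neq0$ and $I(L)=(1+R)I(L-r)$. Put $E=D(-1)$, and note that $(JE)^3=-\mathrm{Id}$. We use four rules.
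\begin{enumerate}[(R1)]
\item Identifying the root of an unweighted graph $L$ with a vertex of activity $\lambda$ simulates the activity $R$ at that vertex, up to the factor $I(L-r)$.
\item If $R\neq-1$, then joining a new root of activity $a$ to $r$ gives the occupation ratio $a/(1+R)$.
\item Replacing an edge by a path with three internal vertices of activity $-1$ multiplies $I$ by $-1$.
\item A path with five internal vertices of activity $-1$ contributes $1$ if neither end is occupied, $-1$ if both ends are, and $0$ otherwise. We call such a path a \emph{wire}.
\end{enumerate}
The first two rules follow by conditioning on the root. For the last two, an edge has transfer matrix $J$, while the two paths have transfer matrices $(JE)^3J=-J$ and $(JE)^5J=E$. By (R4), a row of vertices with activities $-s_1,\dots,-s_m$, joined consecutively by wires, acts as a single vertex of activity $-s_1\cdots s_m$.

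Call $s\neq0$ \emph{basic} if $-s$ is the occupation ratio of an unweighted graph in $\Pc_\Delta$ whose root has degree at most $1$. Let $S$ be the set of non-empty finite products of basic numbers.

\begin{lemma}\label{lem:field}
The numbers $1$ and $q=-\lambda$ are basic, and $S=\Q(\lambda)\setminus\{0\}$.
\end{lemma}
\begin{proof}
A single vertex shows that $q$ is basic. For every connected $G\in\Gc_\Delta$ there is a tree in $\Gc_\Delta$ whose independence polynomial is divisible by that of $G$, see~\cite{Bencs}. As in~\cite{dB}, take a smallest tree $T\in\Gc_\Delta$ with $I(T)=0$ and root it at a vertex of degree at most $1$. Its occupation ratio is $-1$, so $1$ is basic.

Let $s\in S\setminus\{1\}$. Join the basic factors of $s$ by wires, root the row at its first vertex, and simulate all activities by (R1). This gives a graph in $\Pc_\Delta$ with occupation ratio $-s$ and root degree at most $2$. By (R2), a new root of activity $\lambda$ gives the occupation ratio $\lambda/(1-s)$. Alternatively, first add a root of activity $-1$, simulated by (R1). This root has degree at most $2$, and the occupation ratio is $-1/(1-s)\neq-1$. A further root of activity $\lambda$ gives $\lambda(s-1)/s$. Hence
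\begin{equation}\label{eq:closure}
\frac{q}{1-s}\in S\qquad\text{and}\qquad\frac{q}{1-s}\cdot\frac{q(s-1)}{s}=-\frac{q^2}{s}\in S.
\end{equation}

We claim that $1/q\in S$. If $q^3=1$, then $1/q=q^2$. Otherwise, $s=q^3$ in \eqref{eq:closure} gives $-1/q\in S$, and $1/q=q\,(-1/q)^2$. We may thus cancel the powers of $q$ in \eqref{eq:closure}, and so $1/(1-s)$ and $-1/s$ lie in $S$ for all $s\in S\setminus\{1\}$.

Next, $S$ has an element $s_0\neq1$. If $\lambda\neq-1$, take $s_0=q$. If $\lambda=-1$, attach a pendant root to the six-cycle $C_6$. We have $I(C_6,-1)=2$, and the five-vertex path has $I(P_5,-1)=1$. The occupation ratio is therefore $-1/2$, and we take $s_0=1/2$.

It follows that $-1=s_0\cdot(-1/s_0)\in S$. So $S$ is a multiplicative group that contains $-1$, and $1-s\in S$ for all $s\in S\setminus\{1\}$. Since $s+s'=s\,(1-(-s'/s))$, the set $S\cup\{0\}$ is also closed under addition. It is thus a subfield of $\Q(\lambda)$ that contains $\lambda$.
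\end{proof}

\begin{thmhc}
\statehc
\end{thmhc}
\begin{proof}
Given a formula $F$, let $N$ be the planar network of Lemma~\ref{lem:network}. Regard its signs as activities and its $J$-edges as ordinary edges. For each $W$-edge in turn, subdivide it by a vertex of activity $-2$ and negate the activities of its two ends. By \eqref{eq:W}, this multiplies the value by $-1$. Then apply (R3) to every edge. We obtain a simple planar bipartite graph $H$, with activities in $\{1,-1,-2\}$, such that $I(H)=\pm\val(N)$ with a known sign.

By Lemma~\ref{lem:field}, we can fix a way to write each of $1$, $-1$, $2$ and $1/q$ as a product of basic numbers. For a vertex $v$ of $H$ of degree $k$, this gives
\[-a_v=q^ks_1\cdots s_m,\]
where $m=O(k+1)$ and the $s_i$ come from a fixed finite set of basic numbers. Replace $v$ by a row of $k$ vertices of activity $\lambda$ and $m$ vertices of activities $-s_1,\dots,-s_m$, joined consecutively by wires. Attach the edges of $v$ to the first $k$ vertices, in the cyclic order of a planar embedding. By (R4), this does not change $I(H)$. The graph stays planar, and it stays bipartite because wires have even length. All degrees are now at most $3$, and every vertex of degree $3$ has activity $\lambda$. Simulate the other activities by (R1).

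We have found in polynomial time a graph $G\in\Pc_\Delta$ and a non-zero $\gamma\in\Q(\lambda)$ with $\gap(F)=\gamma\,I(G,\lambda)$. This proves $\CeP$-hardness. Hardness of approximation follows from Lemma~\ref{lem:search}, as in the proof of Corollary~\ref{cor:main}(c). Finally, for an $n$-vertex graph $G$ we have $\lambda^{-n}I(G,\lambda)=\sum_U(1/\lambda)^{n-|U|}$. So membership in $\CeP$ follows as in the proof of Theorem~\ref{thm:main}, with $1/\lambda$ in place of $\theta$.
\end{proof}

\end{document}
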